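\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbf}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lo}[1]{\mathcal{L}(#1)}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Limits of the Kelley-Meka method]{Limits of the Kelley-Meka method for subspaces in sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kelley-Meka method first passes to a subspace on which a set has no density increment, and then shows that its convolutions are nearly constant there. We show that neither step can deliver the linear bound predicted by the polynomial Bogolyubov conjecture, for any fixed number of summands. For every $k$ there are subsets of $\bbf_q^n$ that are as spread as one likes, at all codimensions, and whose $k$-fold sumset is sparse. There are also sets of density $\alpha$ whose difference convolution cannot be made flat in $L^p$, for $2\leq p\leq\log(1/\alpha)$, at codimension less than $cp^{1/2}\log(1/\alpha)^{3/2}$.

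In the positive direction, we use a different method to prove the linear bound that the conjecture predicts for matrix rank.
\end{abstract}

\maketitle

If $A\subseteq\bbf_q^n$ has density $\alpha$, how large a subspace must the sumset $kA=A+\cdots+A$ contain? When $A$ is itself a subspace the codimension is of order $\log(1/\alpha)$. The polynomial Bogolyubov conjecture (see \cite[Section 4]{GT}) asserts that this is the worst case: for some fixed $k$, the set $kA$ always contains an affine subspace of codimension $O_q(\log(1/\alpha))$. For $q=2$, Sanders \cite{Sa} obtained codimension $O(\log(2/\alpha)^4)$ with four summands. The exponent was recently lowered to $3$ by Fei \cite{Fe} and by Hosseini, Kelley, and Lovett \cite{HKL}, and the latter authors reach the exponent $2$ with eight summands.

The work of Kelley and Meka \cite{KM} on three-term progressions suggests a natural line of attack; we refer to it in the form given by Bloom and Sisask \cite{BS}. Call a non-empty set $A$ of density $\alpha$ \emph{$\epsilon$-spread} if
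\[\frac{\abs{A\cap V}}{\abs{V}}\leq e^{\epsilon\codim(V)}\alpha\quad\textrm{for every affine subspace }V.\]
By choosing $V$ to maximise $e^{-\epsilon\codim(V)}\abs{A\cap V}/\abs{V}$, one sees that every set becomes $\epsilon$-spread inside some affine subspace of codimension at most $\epsilon^{-1}\log(1/\alpha)$. A set of density greater than $1/2$ has full sumset. The conjecture would therefore follow if, for some fixed $\epsilon$ and $k$, every $\epsilon$-spread set had $kA$ of density greater than $1/2$.

Our first result is that this is false for every choice of $\epsilon$ and $k$.

\begin{theorem}\label{th-spread}
Let $q$ be prime, $k\geq 1$, and $\epsilon,\delta>0$. For some $n$ there is an $\epsilon$-spread set $A\subseteq\bbf_q^n$, with $0\in A=-A$, such that
\[\abs{kA}\leq\delta q^n.\]
\end{theorem}

This is a statement about the sumset itself. It therefore rules out every argument that uses spreadness alone, however the summands are weighted or coupled.

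\subsection*{Flat convolutions}
One could instead choose the subspace more cleverly, and keep only the second half of the method, in which a convolution is shown to be flat. The structure theorem of Kelley and Meka \cite[Theorem 4]{BS} makes the twofold convolution of a restriction of $A$ flat in $L^p$ at a cost of $O(p^4\log(2/\alpha)^5)$ in codimension. We give a lower bound for this cost.

Let $\nu$ be a probability measure on an affine subspace $V$, and let $k$ be even. We write $F_{\nu,k}$ for the density, relative to the uniform measure on the subspace $V-V$, of
\[x_1-x_2+x_3-\cdots-x_k,\]
where the $x_i$ are independent with law $\nu$. Norms of $F_{\nu,k}$ are taken relative to the same uniform measure, so that flatness in $L^p$ forces $\norm{F_{\nu,k}}_p$ to be close to $1$.

\begin{theorem}\label{th-flat}
Let $q$ be prime and $k\geq 2$ be even. Let $L$ be sufficiently large in terms of $q$ and $k$, and let $2\leq p\leq L$. For some $n$ there is a set $A\subseteq\bbf_q^n$ of density between $e^{-L}$ and $e^{-L/4}$ with the following property. If $V$ is an affine subspace with
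\[\codim(V)\leq\frac{1}{128q}L(pL)^{\frac{1}{2k-2}},\]
then $\norm{F_{\nu,k}}_p\geq e$ for every probability measure $\nu$ on $A\cap V$.
\end{theorem}

Taking $q=k=2$ shows that the codimension in \cite[Theorem 4]{BS} must be
\[\gg p^{1/2}\log(2/\alpha)^{3/2}.\]
For odd $q$ the same lower bound holds for the difference convolution, which is what the Kelley-Meka iteration controls. The application to three-term progressions takes $p\asymp\log(2/\alpha)$, so no sharpening of this structural statement can lead, by the usual deduction, to a bound better than $q^{n-O(\sqrt{n})}$ for progression-free sets. The true exponent is $1$ rather than $1/2$, by the theorem of Ellenberg and Gijswijt \cite{EG}. Taking $p=2$ instead shows that the cost of flatness is superlinear in $\log(2/\alpha)$ for every fixed even $k$.

The closest earlier result is \cite[Theorem 4]{HKL}. It uses a product of Hamming balls to show that the $k$-fold convolution of the uniform measure on all of $A$ need not be almost-periodic in $L^1$ under any subspace of codimension less than $c\log(1/\alpha)^{k/(k-1)}$. Our exponent is smaller and our norm is stronger, but we allow both the coset and the measure on it to be chosen freely. This is the freedom that a density increment exploits.

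\subsection*{Two summands}
Kelley and Meka also proved that $A+A$ covers all but a proportion $\gamma$ of some affine subspace of codimension $O(\log(2/\alpha)^5\log(2/\gamma)^4)$; see \cite[Theorem 6]{BS}. A product of Ruzsa's niveau sets \cite{Ru}, in the form given by Green \cite{Gr}, yields the following lower bound.

\begin{theorem}\label{th-cover}
There is a constant $c>0$ such that the following holds. Let $N$ be a sufficiently large integer and $0<\gamma\leq 1/2$. For some $n$ there is a set $A\subseteq\bbf_2^n$ of density between $4^{-N}$ and $2^{-N}$ such that every affine subspace $V$ with $\abs{(A+A)\cap V}\geq(1-\gamma)\abs{V}$ has
\[\codim(V)\geq cN\sqrt{\log(N/\gamma)}.\]
\end{theorem}

In the range $\log(1/\gamma)\asymp\log(1/\alpha)$, which is the one relevant to progressions, this is $\gg\log(1/\alpha)^{3/2}$.

\subsection*{A linear bound for matrix rank}
The conjecture predicts that a subadditive function which is small on a dense set is small on a subspace of logarithmic codimension. For the rank of a matrix we can prove this, with no density increment.

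\begin{theorem}\label{th-rank}
Let $M$ be a linear map from $\bbf_q^n$ to a space of matrices over $\bbf_q$, and let $R\geq 1$ be an integer. If $\rk M(x)\leq R$ for all $x$ in a set of density $\alpha>0$, then there is a subspace $V\leq\bbf_q^n$ with
\[\codim(V)\leq 30\log(1/\alpha)\]
such that $\rk M(x)\leq 96R$ for all $x\in V$.
\end{theorem}

For diagonal matrices a statement of this kind follows from Chang's lemma \cite{Ch}. The equivalence of analytic rank and slice rank for trilinear forms \cite{AKZ,CM} gives a version in which both the codimension and the rank are $O(R+\log(1/\alpha))$. The point of Theorem~\ref{th-rank} is that the two parameters are separated, so that the codimension does not depend on $R$.

Section~\ref{sec-sketch} outlines the arguments and Section~\ref{sec-key} contains the lemmas about product sets. Theorem~\ref{th-spread} is proved in Section~\ref{sec-spread}, Theorems~\ref{th-flat} and \ref{th-cover} in Section~\ref{sec-lower}, and Theorem~\ref{th-rank} in Section~\ref{sec-rank}.

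\subsection*{What remains open}
These results fall short of the questions that motivate them. We neither prove nor disprove the polynomial Bogolyubov conjecture, and we do not improve the bounds for sets free of three-term progressions (for which see \cite{Ra}). Theorems~\ref{th-spread} and \ref{th-flat} are obstructions to methods, and we do not regard them as evidence against the conjecture. We do not know whether the exponents in Theorems~\ref{th-flat} and \ref{th-cover} are sharp.

\subsection*{Notational conventions}
Throughout, $q$ is prime and logarithms are natural. Densities, expectations and $L^p$ norms on a finite set refer to the uniform probability measure unless a different law is named. We write $X\ll Y$ or $Y\gg X$ for $X=O(Y)$, and $X\asymp Y$ when both $X\ll Y$ and $Y\ll X$. In a product $G_1\times\cdots\times G_N$ of vector spaces we call the components $z_1,\ldots,z_N$ of a point $z$ its \emph{blocks}.

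\section{Sketch of the arguments}\label{sec-sketch}

All three examples live in a product of many vector spaces. The reason is that an affine subspace has to share its codimension out among the blocks. If each block carries a small defect, then a subspace of low codimension leaves most of these defects in place.

For Theorem~\ref{th-spread} we use two kinds of constraint. One is imposed on \emph{every} block, and preserves spreadness. The other asks that \emph{some} block vanish. When there are enough blocks this holds almost automatically, so it is nearly invisible to a density increment. It nevertheless makes any given summand useless in one block, and so each use of it defeats one more summand. The pattern of a full block meeting a transversal is familiar from the theory of intersecting families, where it is used to build spread examples (compare \cite{LSZ}).

For Theorem~\ref{th-flat} we ask that \emph{no} block vanish. If the blocks have size $Q$ then this costs only about $1/Q$ per block in $\log(1/\alpha)$, whereas a subspace must spend a whole unit of codimension to affect a block at all. The missing points force exact linear identities among the Fourier coefficients of any measure on the set. These identities let us bound the $L^p$ norm from below by testing against a Riesz product.

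For Theorem~\ref{th-rank} we first turn density into geometry. Large minors vanish to high order at every point of small rank, and B\'{e}zout's theorem then shows that the locus of fairly small rank has low codimension over the algebraic closure. A tangent space to this locus is the subspace we want, except that it may be defined over the wrong field. A theorem of Derksen \cite{De} corrects this.

\section{The key lemmas}\label{sec-key}

\subsection{Subspaces of a product}

The following standard fact describes how codimension is shared among the blocks.

\begin{lemma}\label{lem-chain}
Let $V$ be an affine subspace of $G_1\times\cdots\times G_N$ and let $z$ be uniformly distributed on $V$. There are integers $h_1,\ldots,h_N\geq 0$ with sum $\codim(V)$ such that, conditioned on any possible value of $(z_1,\ldots,z_{i-1})$, the block $z_i$ is uniformly distributed on an affine subspace of $G_i$ of codimension $h_i$.
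\end{lemma}
\begin{proof}
For $0\leq i\leq N$ let $V_i$ be the set of $v\in V-V$ whose first $i$ blocks vanish, and for $i\geq 1$ let $H_i$ be the projection of $V_{i-1}$ to $G_i$. Given its first $i-1$ blocks, $z$ is uniform on a coset of $V_{i-1}$, and so $z_i$ is uniform on a coset of $H_i$. Since $\dim H_i=\dim V_{i-1}-\dim V_i$, the codimensions $h_i$ of the $H_i$ have the required sum.
\end{proof}

In particular, the blocks $z_i$ with $h_i=0$ are independent and uniform, and there are at least $N-\codim(V)$ of them.

\begin{lemma}\label{lem-closure}
Let $\epsilon,\eta\geq 0$.
\begin{enumerate}
\item If each $A_i\subseteq G_i$ is $\epsilon$-spread, then so is $A_1\times\cdots\times A_N$.
\item If $A$ is $\epsilon$-spread and $A'\subseteq A$ has $\abs{A'}\geq e^{-\eta}\abs{A}$, then $A'$ is $(\epsilon+\eta)$-spread.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha_i$ be the density of $A_i$. In the notation of Lemma~\ref{lem-chain}, the probability that $z_i\in A_i$, given the earlier blocks, is at most $e^{\epsilon h_i}\alpha_i$. Multiplying these bounds proves the first claim.

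For the second, let $\alpha$ and $\alpha'$ be the densities of $A$ and $A'$. There is nothing to prove when $V$ is the whole space. If $V$ has codimension $h\geq 1$ then
\[\frac{\abs{A'\cap V}}{\abs{V}}\leq e^{\epsilon h}\alpha\leq e^{\epsilon h+\eta}\alpha'\leq e^{(\epsilon+\eta)h}\alpha'.\qedhere\]
\end{proof}

\subsection{Measures that avoid a point in every block}

\begin{lemma}\label{lem-holes}
Let $U$ be a vector space over $\bbf_q$ of size $Q\geq 2$, let $k\geq 2$ be even, and let $2\leq p\leq(Q-1)^k$. Let $V$ be an affine subspace of $U^N$ of codimension $h\leq N$. If $\nu$ is a probability measure on $V\cap(U\backslash\{0\})^N$, then
\[\log\norm{F_{\nu,k}}_p\geq\frac{p(N-h)}{32Q^{2k-1}}.\]
\end{lemma}
\begin{proof}
Let $\phi=Q1_{\{0\}}-1$, which is the sum of the non-trivial characters of $U$. Let $x$ have law $\nu$, and let $z$ be the alternating sum of $k$ independent copies of $x$. For $J\subseteq\{1,\ldots,N\}$ let $\Delta_J$ be the set of characters of $U^N$ that are non-trivial on exactly the blocks in $J$, so that $\abs{\Delta_J}=(Q-1)^{\abs{J}}$.

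No block of $x$ vanishes, and so
\[\sum_{\chi\in\Delta_J}\E\chi(x)=\E\prod_{i\in J}\phi(x_i)=(-1)^{\abs{J}}.\]
By H\"{o}lder's inequality it follows that, with $\tau=(Q-1)^{1-k}$,
\begin{equation}\label{eq-moments}
\E\prod_{i\in J}\phi(z_i)=\sum_{\chi\in\Delta_J}\abs{\E\chi(x)}^k\geq\abs{\Delta_J}^{1-k}=\tau^{\abs{J}}.
\end{equation}

By Lemma~\ref{lem-chain} there is a set $I$ of at least $N-h$ blocks that are independent and uniform under the uniform measure on $V-V$. Let
\[t=\frac{p-1}{4(Q-1)^k}\in(0,1)\quad\textrm{and}\quad W(y)=\prod_{i\in I}(1+t\phi(y_i)).\]
Expanding the product and using \eqref{eq-moments} gives
\begin{equation}\label{eq-lower}
\E W(z)\geq(1+t\tau)^{\abs{I}}\geq e^{t\tau\abs{I}/2}.
\end{equation}

We now estimate the norm of $W$ in $L^{p'}(V-V)$, where $p'=p/(p-1)\in(1,2]$. For $u\geq-1$, Bernoulli's inequality gives
\[(1+u)^{p'}\leq(1+u)(1+(p'-1)u)=1+p'u+\frac{u^2}{p-1}.\]
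On $U$ the function $\phi$ is at least $-1$, has mean $0$, and has mean square $Q-1$. Hence
\[\norm{1+t\phi}_{p'}^{p'}\leq 1+\frac{t^2(Q-1)}{p-1}=1+\frac{t\tau}{4},\]
and by independence $\norm{W}_{p'}\leq e^{t\tau\abs{I}/4}$. Since $\E W(z)\leq\norm{F_{\nu,k}}_p\norm{W}_{p'}$, we deduce from \eqref{eq-lower} that
\[\log\norm{F_{\nu,k}}_p\geq\frac{t\tau\abs{I}}{4}=\frac{(p-1)\abs{I}}{16(Q-1)^{2k-1}}.\]
The lemma follows, because $p-1\geq p/2$.
\end{proof}

\section{Spread sets with sparse sumsets}\label{sec-spread}

It is enough to make the sumset miss a single point.

\begin{proposition}\label{prop-miss}
For every $k\geq 1$ and $\epsilon>0$ there are a finite vector space $G$ over $\bbf_q$ and an $\epsilon$-spread set $A\subseteq G$, with $0\in A=-A$, such that $kA\neq G$.
\end{proposition}
\begin{proof}
We use induction on $k$, treating all $\epsilon$ at once. For $k=1$ take $A=G\backslash\{z,-z\}$ for some $z\neq 0$, where $G$ is large enough that $1-2/\abs{G}\geq e^{-\epsilon}$. Since $G$ is $0$-spread, Lemma~\ref{lem-closure} shows that $A$ is $\epsilon$-spread.

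Now suppose that $A\subseteq G$ is $(\epsilon/2)$-spread, that $0\in A=-A$, and that $z\in G\backslash kA$. Let
\[A'=\{x\in A^N:x_i=0\textrm{ for some }i\}.\]
This set is symmetric and contains $0$, and
\[\frac{\abs{A'}}{\abs{A}^N}=1-\left(1-\frac{1}{\abs{A}}\right)^N\geq e^{-\epsilon/2}\]
once $N$ is large. By the two parts of Lemma~\ref{lem-closure}, the set $A'$ is $\epsilon$-spread in $G^N$.

Suppose that $(z,\ldots,z)$ is a sum of $k+1$ elements of $A'$. The first of these vanishes in some block. In that block the other $k$ summands are elements of $A$ with sum $z$, which is impossible. Thus $(k+1)A'\neq G^N$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-spread}]
Let $A_0\subseteq G$ be given by Proposition~\ref{prop-miss} and let $A=A_0^N$. This is $\epsilon$-spread by Lemma~\ref{lem-closure}. The set $kA=(kA_0)^N$ has density at most $(1-1/\abs{G})^N$, which is at most $\delta$ for large $N$.
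\end{proof}

\section{Deduction of Theorems~\ref{th-flat} and \ref{th-cover}}\label{sec-lower}

\begin{proof}[Proof of Theorem~\ref{th-flat}]
Let $Q$ be the largest power of $q$ with $Q^{2k-2}\leq pL/256$. Since $L$ is large we have $Q\geq q$, and by maximality
\begin{equation}\label{eq-Q}
Q\geq\frac{(pL)^{\frac{1}{2k-2}}}{16q}.
\end{equation}
As $p\leq L$, it follows that
\[(Q-1)^k\geq(32q)^{-k}(pL)^{\frac{1}{2}+\frac{1}{2k-2}}\geq(32q)^{-k}L^{\frac{1}{2k-2}}p\geq p\]
for large $L$, so that Lemma~\ref{lem-holes} is available.

Let $U$ be a vector space of size $Q$, let $N=\lfloor LQ/2\rfloor$, and let $A=(U\backslash\{0\})^N$. We have $LQ/4\leq N\leq LQ/2$ and $e^{-2/Q}\leq 1-1/Q\leq e^{-1/Q}$, so the density of $A$ lies between $e^{-L}$ and $e^{-L/4}$.

If $V$ is as in the statement then, by \eqref{eq-Q}, its codimension $h$ is at most $LQ/8$. Hence $N-h\geq LQ/8$, and Lemma~\ref{lem-holes} gives
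\[\log\norm{F_{\nu,k}}_p\geq\frac{pL}{256Q^{2k-2}}\geq 1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-cover}]
Let $m=\lfloor\log_2(N/4\gamma)\rfloor$, which is at least $64$ for large $N$, and let $s=\sqrt{m}/8$. Let $B\subseteq\bbf_2^m$ be the set of vectors of Hamming weight at most $m/2-s$. Each weight is taken by a proportion at most $m^{-1/2}$ of all vectors, so the weights strictly within $s$ of $m/2$ account for a proportion at most $(2s+1)m^{-1/2}\leq 1/2$. By symmetry the density of $B$ lies between $1/4$ and $1/2$. We take $A=B^N$.

Every element of $B+B$ has weight at most $m-2s$. On an affine subspace of $\bbf_2^m$ of codimension $h$ some $m-h$ coordinates can be prescribed freely, so such a subspace contains a vector of weight at least $m-h$. If $h<2s$ it therefore contains a point outside $B+B$.

Suppose that $\codim(V)<Ns$, and apply Lemma~\ref{lem-chain}. At least $N/2$ of the blocks have $h_i<2s$. For each of these the probability that $z_i\in B+B$, given the earlier blocks, is at most $1-2^{-m}$. Since $A+A=(B+B)^N$, it follows that
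\[\frac{\abs{(A+A)\cap V}}{\abs{V}}\leq(1-2^{-m})^{N/2}\leq e^{-2\gamma}<1-\gamma.\]
It remains to note that $Ns\gg N\sqrt{\log(N/\gamma)}$.
\end{proof}

\section{Matrices of small rank}\label{sec-rank}

In this section we prove Theorem~\ref{th-rank}. Let $K$ be the algebraic closure of $\bbf_q$, extend $M$ linearly to $K^n$, and write
\[A=\{x\in\bbf_q^n:\rk M(x)\leq R\}\quad\textrm{and}\quad X=\{x\in K^n:\rk M(x)<4R\}.\]

\subsection{From density to codimension}
The first step is in the spirit of the method of multiplicities \cite{DKSS}. We use B\'{e}zout's theorem in the following form \cite[Chapter 12]{Fu}. If $g_1,\ldots,g_n\in K[x_1,\ldots,x_n]$ are non-zero and have finitely many common zeros in $K^n$, then
\begin{equation}\label{eq-bezout}
\sum_{x\in K^n}\prod_{i=1}^n\operatorname{ord}_x(g_i)\leq\prod_{i=1}^n\deg g_i,
\end{equation}
where $\operatorname{ord}_x$ denotes the order of vanishing at $x$.

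\begin{lemma}\label{lem-codim}
If $c$ is the least codimension of a component of $X$, then $\abs{A}\leq(2/3)^cq^n$.
\end{lemma}
\begin{proof}
We may assume that $c\geq 1$. The variety $X$ is cut out by the $4R\times 4R$ minors of $M$, which have degree at most $4R$. Each of them vanishes to order at least $3R$ at every $x\in A$. Indeed, if we expand a minor of $M(x)+M(y)$ multilinearly in its columns, then every term that takes more than $R$ columns from $M(x)$ is zero.

We choose polynomials $g_1,\ldots,g_n$ in turn, so that the common zero set of the first $i$ has pure codimension $i$. For $i\leq c$, no component of the previous zero set lies in $X$, so we may take $g_i$ to be a generic linear combination of the minors. For $i>c$, every component of the previous zero set is infinite, so we may take $g_i$ to be a generic linear combination of the polynomials $x_j^q-x_j$.

At each point of $A$ the first $c$ of these polynomials vanish to order at least $3R$, and the others also vanish. Hence \eqref{eq-bezout} gives
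\[(3R)^c\abs{A}\leq(4R)^cq^{n-c},\]
and the lemma follows because $q\geq 2$.
\end{proof}

\subsection{A tangent space and its descent}
Let $T$ be a non-zero trilinear form on $V_1\times V_2\times V_3$ over a field $F$, and fix $a_1,a_2,a_3>0$. Its \emph{weighted $G$-stable rank} $\rho_F(T)$ is the infimum of
\[\sum_{s=1}^3a_s\sum_iw_{s,i}\]
over all bases $(e_{s,i})_i$ of the spaces $V_s$ and all real weights $w_{s,i}\geq 0$ such that
\[w_{1,i}+w_{2,j}+w_{3,l}\geq 1\quad\textrm{whenever}\quad T(e_{1,i},e_{2,j},e_{3,l})\neq 0.\]
We use the following result of Derksen \cite{De} as a black box.

\begin{theorem}[Derksen]\label{th-derksen}
If $F$ is a perfect field with algebraic closure $\overline{F}$, then $\rho_F(T)=\rho_{\overline{F}}(T)$.
\end{theorem}

The use of a tangent space below follows the work of Adiprasito, Kazhdan, and Ziegler \cite{AKZ} and of Cohen and Moshkovitz \cite{CM}. The weights are what keep the codimension and the rank apart.

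\begin{proof}[Proof of Theorem~\ref{th-rank}]
Let $Y$ be a component of $X$ of least codimension $c$. By Lemma~\ref{lem-codim},
\[c\leq\frac{\log(1/\alpha)}{\log(3/2)}\leq\tfrac{5}{2}\log(1/\alpha).\]
If $c=0$ then we may take $V=\bbf_q^n$, so we assume that $c\geq 1$.

Choose $x_0\in Y$ at which the rank of $M$ is as large as possible, say equal to $r<4R$. Let $Z$ be the Zariski tangent space to $Y$ at $x_0$, which has codimension at most $c$. The $(r+1)\times(r+1)$ minors of $M$ vanish on $Y$, and so their differentials at $x_0$ vanish on $Z$. In bases for which
\[M(x_0)=\begin{pmatrix}I_r&0\\0&0\end{pmatrix},\]
these differentials include every entry of the lower right block of $M$. It follows that the trilinear form $T(x,u,v)=u^{\mathsf{T}}M(x)v$ vanishes on a product of three subspaces, defined over $K$, whose codimensions are at most $c$, $4R$, and $4R$ respectively.

Let $(a_1,a_2,a_3)=(\frac{1}{c},\frac{1}{4R},\frac{1}{4R})$. Extend bases of these three subspaces to bases of the whole spaces, giving weight $0$ to the original vectors and weight $1$ to the added ones. This shows that $\rho_K(T)\leq 3$.

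By Theorem~\ref{th-derksen} there are bases over $\bbf_q$, and admissible weights, for which $\sum_sa_s\sum_iw_{s,i}\leq 4$. Let $V_s'$ be the span of those $e_{s,i}$ with $w_{s,i}<1/3$. Then $T$ vanishes on $V_1'\times V_2'\times V_3'$, and $V_s'$ has codimension at most $12/a_s$. Thus $V=V_1'$ has codimension at most $12c\leq 30\log(1/\alpha)$, and every $x\in V$ satisfies
\[\rk M(x)\leq\codim(V_2')+\codim(V_3')\leq 96R.\qedhere\]
\end{proof}

\end{document}
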